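\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kb}{\overline{K}}

\title{Infinite-dimensional entanglement increases zero-error capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
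\maketitle

\begin{abstract}
We study zero-error communication over finite-dimensional channels when the state shared by sender and receiver may have infinite Schmidt rank. It has been open whether such states can improve the asymptotic capacity. Using supports and dilations, as in the theory of quantum relations, we show that they can. 1) For every $k$ we construct a finite classical channel for which a single use, assisted by a state of finite entanglement entropy, exceeds the capacity with unlimited finite-dimensional entanglement by at least $\log k$ bits. 2) We show that constraints on the decay of the Schmidt coefficients give rise to infinitely many distinct capacities for classical channels. 3) For every $k$ we give a quantum channel with input dimension $2k$ whose zero-error capacity is at most two bits with finite-dimensional entanglement, and at least $\log k$ bits with infinite-dimensional entanglement.
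\end{abstract}

\section{Introduction}

\paragraph{Entanglement in zero-error communication.} The zero-error capacity of a channel is the best rate at which it can carry messages that are decoded with certainty~\cite{Shannon}. Shared entanglement can increase this quantity, even when the channel is classical~\cite{CLMW,LMMOR}. In the usual definition of the assisted capacity the shared state is finite-dimensional (f.d.), with no bound on its dimension.

If a small error is tolerated, the restriction to f.d.\ states is harmless, since the Schmidt decomposition can be truncated. This argument is not available at zero error, because truncation destroys exact orthogonality. Douglas and Mghirbi~\cite{DM} showed that the restriction does matter for a single use of a channel. However, a one-shot obstruction might be overcome by coding over long blocks, and they left the following problem open.

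\begin{problem}[{\cite[\S19.4]{DM}}]\label{prob:main}
Can entangled states on infinite-dimensional Hilbert spaces give a finite channel a strictly larger zero-error capacity than f.d.\ entangled states?
\end{problem}

\paragraph{A family of capacities.} Let $\rho$ be the receiver's marginal of the shared state. For $0<s\le 1$ we call $\rho$ \emph{$s$-summable} if $\Tr\rho^s<\infty$, and we call it \emph{$0$-summable} if it has finite rank. We write $\alpha_s(f)$ for the largest number of messages which can be sent without error through a channel $f$ using an $s$-summable state, and set
$$\Theta_s(f):=\sup_n\alpha_s(f^{\otimes n})^{1/n}.$$
Thus $\log\Theta_0$ is the usual entanglement-assisted zero-error capacity, $\Theta_s$ is nondecreasing in $s$, and Problem~\ref{prob:main} asks whether $\Theta_1$ can exceed $\Theta_0$. For a classical channel these quantities depend only on the confusability graph $G$, and we write $\alpha_s(G)$ and $\Theta_s(G)$.

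\paragraph{Supports and dilations.} Our method has a parallel in Verdon's treatment of quantum relations and quantum graphs~\cite{Verdon}. The organising idea of that work is that zero-error conditions see only the supports of positive operators, and that these supports can be controlled through dilations. In particular, a prescribed confusability graph is realised there by dilating a small self-adjoint perturbation of an invertible positive operator.

We use a dilation of this kind to cancel the unwanted overlaps in an approximate code. The supports are then exactly right, but some weight has leaked into a new space, where it depends on the message. As only supports matter, we are free to adjust the weights, and we compensate for the leak by running the code again on the new space. This leaks in turn, and the process continues forever with summable total weight. On the other hand, the dimension of a support does not shrink with its weight, and this yields converse bounds for f.d.\ states.

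\subsection{Our results}

\paragraph{Classical channels.} Our main theorem answers Problem~\ref{prob:main} in the affirmative.
\begin{theorem*}[Thm.~\ref{thm:main}]
For every $s\in(0,1]$ and $k\in\mathbb{N}$ there are a finite graph $G$ and a number $s'\in(0,s)$ such that
$$\alpha_s(G)\ \ge\ k\,\Theta_{s'}(G)\ \ge\ k\,\Theta_0(G).$$
\end{theorem*}
\noindent
Note that the left hand side refers to one use of the channel. For $s<1$ the state which achieves it has finite entanglement entropy. The upper bound covers all f.d.\ states, and also any finite number of two-mode squeezed states. Applying the theorem repeatedly, we obtain $s_1>s_2>\cdots$ such that the graph parameters $\Theta_{s_1},\Theta_{s_2},\dots$ are all distinct.

\paragraph{Packings and rank.} The theorem follows from two results about matrices which \emph{fit} a graph in the sense of Haemers. An \emph{exact packing} is a code in which adjacent vertices always receive orthogonal states. Both notions are defined in Section~\ref{sec:background}.
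\begin{proposition*}[Prop.~\ref{prop:packing}]
For every $s\in(0,1]$ and $k\in\mathbb{N}$ there is a graph which has an $s$-summable exact packing with $m$ parts, for some $m$, and a fitting matrix of rank at most $m/k$.
\end{proposition*}
\noindent
The rank of a fitting matrix is not known to bound $\Theta_0$. We show that it does so, approximately, once every vertex is replaced by a large independent set.
\begin{proposition*}[Prop.~\ref{prop:converse}]
Let $M$ fit $H$ and let $\varepsilon>0$. For all sufficiently small $s>0$, and all $T$ sufficiently large in terms of $s$, we have $\Theta_s(H[\Kb_T])\le(1+\varepsilon)\,T\rk M$.
\end{proposition*}

\paragraph{Quantum channels.} For quantum channels there is a far smaller example, which shows that $\Theta_1$ is not bounded by any function of $\Theta_0$.
\begin{theorem*}[Thm.~\ref{thm:quantum}]
For every $s\in(0,1]$ and $k\ge2$ there is a quantum channel $f$ with input dimension $2k$ such that $\Theta_0(f)\le4$ and $\alpha_s(f)\ge k$.
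\end{theorem*}

\subsection{Related work}

\paragraph{One-shot separations.} Coladangelo and Stark~\cite{CS} found Bell correlations which require infinite Schmidt rank. Man\v{c}inska~\cite{Mancinska} showed that maximally entangled states are not optimal for one-shot zero-error coding. Her construction cancels an overlap by superposing two sectors with different Schmidt coefficients, as ours does. The closest work is that of Douglas and Mghirbi~\cite{DM}. They give a classical channel whose one-shot codes of a certain size need infinite entanglement entropy, and show that the conditions $\Tr\rho^s<\infty$ form a strict hierarchy for perfect play in nonlocal games. They also use densities which decay geometrically along a tree, like our states on Fock space. These results do not concern asymptotic capacity.

\paragraph{Upper bounds.} The Lov\'asz number bounds $\Theta_0$~\cite{Beigi,DSW}. Li~\cite{Li} recently proved that it is not tight for classical channels, using a trace-norm analogue of Haemers' rank bound~\cite{Haemers}. The estimates obtained there from a fitting matrix deteriorate as its entries grow. Our matrices have very large entries, so we need a bound by the rank alone. Li and Zuiddam~\cite{LZ} proved such a bound for projective measurements on maximally entangled states; Proposition~\ref{prop:converse} allows arbitrary measurements and arbitrary f.d.\ states.

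\paragraph{Techniques.} The dilation argument of~\cite[\S3.2]{Verdon} generalises a lemma of Duan~\cite[Lem.~2]{Duan}. The use of Kochen--Specker configurations to build channels goes back to~\cite{CLMW}. Our configuration comes from a quantitative argument about Gleason's frame functions~\cite{Gleason}, in which one step is the familiar rectangle trick for orthogonally additive maps~\cite{GS}. The way we combine two copies of it in Section~\ref{sec:graph} was suggested by the Bacon--Shor code~\cite{Bacon}.

\section{Background}\label{sec:background}

\subsection{Graphs}

Graphs are finite and simple. We write $x\sim y$ for adjacency, and $x\simeq y$ if $x\sim y$ or $x=y$. The edgeless graph on $T$ vertices is $\Kb_T$. In the \emph{strong product} $G\boxtimes H$ we have $(x,x')\simeq(y,y')$ iff $x\simeq y$ and $x'\simeq y'$. In particular, $H\boxtimes\Kb_F$ consists of $F$ disjoint copies of $H$. The \emph{lexicographic product} $H[\Kb_T]$ has vertex set $V(H)\times\Z_T$, with $(x,t)\sim(y,t')$ iff $x\sim y$.

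Two inputs of a classical channel are adjacent in its \emph{confusability graph} if they can produce a common output. Every graph arises in this way, and tensor products of channels correspond to strong products of graphs.

A square matrix $M$ indexed by $V(H)$ \emph{fits} $H$ if $M_{xx}=1$ for all $x$ and $M_{xy}=0$ whenever $x\not\simeq y$. If $M$ fits $H$ and $M'$ fits $H'$, then $M\otimes M'$ fits $H\boxtimes H'$.

\subsection{Codes and packings}

Hilbert spaces are separable. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. A channel is a completely positive trace-preserving map between f.d.\ $C^*$-algebras. It is convenient not to normalise states.

\begin{definition}
A \emph{code} with $m$ messages for a channel $f:A\to B$ consists of a nonzero positive trace-class operator $\rho$ on a Hilbert space $\cH$, and positive trace-class operators $\pi^1,\dots,\pi^m\in A\otimes B(\cH)$, such that $\Tr_A\pi^i=\rho$ for all $i$ and the operators $(f\otimes\id)(\pi^i)$ have mutually orthogonal supports. The code is \emph{$s$-summable} if $\rho$ is.
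\end{definition}
\noindent
Here $\pi^i$ is the joint state of the channel input and Bob's system when Alice sends message $i$. Every entanglement-assisted protocol gives such data. Conversely, if the parties share a purification of $\rho/\Tr\rho$, then by uniqueness of purifications Alice can prepare each $\pi^i/\Tr\rho$ by acting on her half. For a classical channel with confusability graph $G$, a code is a family of positive operators $\rho^i_x$, for $x\in V(G)$, satisfying
\begin{equation}\label{eq:code}
\sum_x\rho^i_x=\rho,\qquad\qquad \rho^i_x\rho^j_y=0\quad\text{if }i\ne j\text{ and }x\simeq y.
\end{equation}
Tensor products of $s$-summable codes are $s$-summable codes. Hence a bound $\alpha_s(f^{\otimes n})\le Cb^n$, with $C$ independent of $n$, implies $\Theta_s(f)\le b$.

By a \emph{partitioned graph} we mean a graph $H$ with a partition of $V(H)$ into nonempty \emph{parts}. The parts of $H^{\boxtimes n}$ are products of parts of $H$, and the parts of $H\boxtimes\Kb_F$ are the sets $\mu\times V(\Kb_F)$ for $\mu$ a part of $H$.

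\begin{definition}
An \emph{exact packing} of a partitioned graph is a family of positive operators $\sigma_x$ such that $\sigma_x\sigma_y=0$ whenever $x\sim y$, and $\sum_{x\in\mu}\sigma_x$ is the same nonzero trace-class operator $\rho$ for every part $\mu$. It is \emph{$s$-summable} if $\rho$ is.
\end{definition}

\begin{lemma}\label{lem:packingtocode}
If $H$ has $m$ parts and an $s$-summable exact packing, then $\alpha_s(H[\Kb_T])\ge mT$ for all $T$.
\end{lemma}
\begin{proof}
For the message $(\mu,t)$, assign $\sigma_x$ to the vertex $(x,t)$ for each $x\in\mu$, and zero to all other vertices. Different messages use different vertices, and $(x,t)\sim(y,t')$ implies $\sigma_x\sigma_y=0$. So~\eqref{eq:code} holds.
\end{proof}

\section{Separation for quantum channels}\label{sec:quantum}

We begin with quantum channels, where both halves of the argument are short. Fix $0<q<1$ and let $D:=\ket0\!\bra0+\sqrt q\ket1\!\bra1$. We define a channel $f:B(\C^2\otimes\C^k)\to B(\C^2)\oplus B(\C^k)$ by
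$$f(\pi):=D\,\Tr_{\C^k}(\pi)\,D\ \oplus\ (1-q)\bra1\pi\ket1 .$$
It erases the $k$-dimensional system with probability $1$ or $q$, under the coherent control of the qubit.

\begin{theorem}\label{thm:quantum}
We have $\Theta_0(f)\le4$. If $s\in(0,1]$ and $k(qk)^s<1$, then $\alpha_s(f)\ge k$.
\end{theorem}
\begin{proof}
Consider a code for $f^{\otimes n}$ with $m$ messages, where $\rho$ has finite rank $d$. We may take $\cH$ to be the support of $\rho$. Let $\tau^i$ be the component of $(f^{\otimes n}\otimes\id)(\pi^i)$ in which all $n$ outputs lie in the first summand. It acts on $(\C^2)^{\otimes n}\otimes\cH$. Since $D^2\ge q$, its marginal on $\cH$ is at least $q^n\rho$, and so has rank $d$. The marginal of a rank-one operator on this space has rank at most $2^n$, so $\rk\tau^i\ge d/2^n$. The $\tau^i$ have orthogonal supports in a space of dimension $2^nd$. Therefore $m\le4^n$.

For the lower bound we take the Fock space $\cH:=\bigoplus_{l\ge0}(\C^k)^{\otimes l}$ and $\rho:=\bigoplus_l(qk)^l\cdot1$. Then $\Tr\rho^s=\sum_l(k(qk)^s)^l<\infty$. Choose $w_1,\dots,w_k\in\C^k$ with the positive semidefinite Gram matrix $\braket{w_i|w_j}=k\delta_{ij}-1$, and let $L_i\xi:=w_i\otimes\xi$. Define $B^i=\bigoplus_lB^i_l$ by
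$$B^i_0:=1,\qquad B^i_{l+1}:=(qk)^{l+1}\cdot1-q\ket{w_i}\!\bra{w_i}\otimes B^i_l .$$
By induction $0\le B^i_l\le(qk)^l$, and by construction $B^i+qL_iB^iL_i^\dagger=\rho$. Now set
$$V_i:=\sqrt q\ket0\otimes L_i+\ket1\otimes1:\ \cH\to\C^2\otimes\cH,\qquad\pi^i:=V_iB^iV_i^\dagger\otimes\ket i\!\bra i,$$
where $\ket{i}$ is a state of the input system $\C^k$. Every $\pi^i$ has marginal $\rho$. For $i\ne j$ we have $V_i^\dagger(D^2\otimes1)V_j=qL_i^\dagger L_j+q=0$, so the outputs in the first summand have orthogonal supports. In the second summand they are distinguished by $\ket i$.
\end{proof}

\section{Completion of leaky packings}\label{sec:leaky}

In Section~\ref{sec:quantum} the operator $V_i$ had a main component, together with a small component which made the supports orthogonal. We now make a corresponding definition for classical graphs.

\begin{definition}
Let $H$ be a partitioned graph and let $R:=(\C^3)^{\otimes N}$, where $N\ge1$. Let $\omega$ be a positive operator on an f.d.\ Hilbert space $K$. A \emph{leaky packing} of $H$ on $N$ qutrits, with \emph{leak} $\omega$, consists of projections $P_x$ on $R$ and linear maps $S_x:R\to R\otimes K$ such that:
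\begin{itemize}
\item[(L1)] $\sum_{x\in\mu}P_x=1$ for every part $\mu$.
\item[(L2)] $P_xP_y+S_x^\dagger S_y=0$ whenever $x\sim y$.
\item[(L3)] $\sum_{x\in\mu}S_xS_x^\dagger\le1_R\otimes\omega$ for every part $\mu$.
\end{itemize}
\end{definition}
\noindent
The recursion now meets a new difficulty. Each round needs a maximally mixed copy of $R$, and leaves that copy in a state which depends on $\mu$. We will therefore alternate between two copies, depolarising one while the other is in use. A telescoping sum allows us to do this with only $O(N)$ classical labels.

\begin{proposition}\label{prop:complete}
Let $s\in(0,1]$. Suppose that $H$ has a leaky packing on $N$ qutrits whose leak satisfies $(N+1)^s\Tr\omega^s<1$. Then $H\boxtimes\Kb_{36N}$ has an $s$-summable exact packing.
\end{proposition}
\begin{proof}
Let $\nu:=(N+1)\omega$, and let $\Omega_l:=1_R\otimes\nu^{\otimes l}$, acting on $R\otimes K^{\otimes l}$. We define
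$$\cH_l:=R\otimes R\otimes K^{\otimes l},\qquad\cH:=\bigoplus_{l\ge0}\cH_l,\qquad\rho:=\bigoplus_{l\ge0}1_R\otimes\Omega_l .$$
Then $\Tr\rho^s=9^N\sum_l(\Tr\nu^s)^l<\infty$; in particular, $\rho$ is trace-class.

We first fix the supports. For a unitary $U$ on $R$, define $V_{x,U,l}:\cH_l\to\cH_l\oplus\cH_{l+1}$ by
$$V_{x,U,l}(\xi\otimes\xi'\otimes\zeta):=(P_x\xi\otimes\xi'\otimes\zeta)\ \oplus\ (U\xi'\otimes S_x\xi\otimes\zeta),$$
where $\xi,\xi'\in R$, $\zeta\in K^{\otimes l}$, and we view $\cH_{l+1}$ as $R\otimes(R\otimes K)\otimes K^{\otimes l}$. Considering these as maps into $\cH$, we have
\begin{equation}\label{eq:Vorth}
V_{x,U,l}^\dagger V_{y,U,l'}=0\qquad\text{if }x\sim y\text{ and }l\equiv l'\pmod 2.
\end{equation}
For $l=l'$ this is (L2), and otherwise the ranges lie in different summands.

We next choose the weights. Fix a part $\mu$ and let $\Lambda:=\sum_{x\in\mu}S_xS_x^\dagger$. For an operator $B$ on $R\otimes K^{\otimes l}$ we write $\widehat B:=3^{-N}\Tr_RB$. Define
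$$B_0:=1_R,\qquad B_{l+1}:=\Omega_{l+1}-\Lambda\otimes\widehat{B}_l .$$
If $0\le B_l\le\Omega_l$, then (L3) gives $0\le\Lambda\otimes\widehat B_l\le\Omega_{l+1}/(N+1)$. So, by induction,
\begin{equation}\label{eq:Bbounds}
\tfrac{N}{N+1}\,\Omega_l\le B_l\le\Omega_l .
\end{equation}
For $1\le a\le N$, let $\mathcal W_a$ be the set of 18 unitaries $\pm W$, where $W$ runs over the nine Weyl operators on the $a$th qutrit of $R$. The map $\cE_a(B):=\frac1{18}\sum_{U\in\mathcal W_a}(U\otimes1)B(U\otimes1)^\dagger$ completely depolarises that qutrit. These maps are positive, idempotent and mutually commuting, and they fix $\Omega_l$. Let $\cF_0:=\id$ and $\cF_a:=\cE_1\circ\dots\circ\cE_a$, so that $\cF_N(B)=1_R\otimes\widehat B$. We set
$$B_{l,a}:=\tfrac1N\cF_N(B_l)+\cF_{a-1}(B_l)-\cF_a(B_l).$$
By~\eqref{eq:Bbounds} we have $B_{l,a}\ge(\frac1{N+1}+\frac N{N+1}-1)\Omega_l=0$. Moreover,
\begin{equation}\label{eq:telescope}
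\sum_aB_{l,a}=B_l,\qquad\qquad\sum_a\cE_a(B_{l,a})=1_R\otimes\widehat B_l .
\end{equation}
Here the first sum telescopes, and for the second we used $\cE_a\circ\cF_{a-1}=\cF_a=\cE_a\circ\cF_a$.

We label the vertices of $\Kb_{36N}$ by triples $(\epsilon,a,U)$, with $\epsilon\in\{0,1\}$, $1\le a\le N$ and $U\in\mathcal W_a$. For $x\in\mu$, using the operators $B_{l,a}$ belonging to $\mu$, we define
$$\sigma_{(x,\epsilon,a,U)}:=\frac1{18}\sum_{l\equiv\epsilon\ (\mathrm{mod}\ 2)}V_{x,U,l}\,(1_R\otimes B_{l,a})\,V_{x,U,l}^\dagger .$$
Consider the terms with a fixed $l$, summed over $x\in\mu$, $a$ and $U$. The blocks between $\cH_l$ and $\cH_{l+1}$ cancel, since $U$ and $-U$ both occur. By (L1) and~\eqref{eq:telescope}, what remains is
$$(1_R\otimes B_l)\ \oplus\ (1_R\otimes\Lambda\otimes\widehat B_l).$$
By the definition of $B_{l+1}$, the sum of these operators over $l$ is $\rho$. In particular, the series defining each $\sigma_{(x,\epsilon,a,U)}$ converges in trace norm. Adjacent vertices receive orthogonal operators by~\eqref{eq:Vorth}.
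\end{proof}

\section{Packings which exceed the rank bound}

We now construct a leaky packing for a graph whose number of parts is much larger than the rank of a fitting matrix. The leak must be very small compared with the size of the construction. We obtain this from a configuration of projections whose precision is exponential and whose size is subexponential.

\subsection{Approximate contexts}

\begin{definition}
A finite set $C$ of projections on an f.d.\ Hilbert space is a \emph{$\delta$-context} if there are mutually orthogonal projections $(E'_P)_{P\in C}$ summing to $1$ with $\|E'_P-P\|\le\delta$ for all $P\in C$. Zero projections are allowed.
\end{definition}

\begin{proposition}\label{prop:contexts}
For every $\ell\ge1$ there are distinct projections $(E_j)_{j\in J}$ on $(\C^3)^{\otimes\ell}$, including $E_{j_0}=Q:=\ket{0\cdots0}\!\bra{0\cdots0}$, subsets $(C_i)_{i\in I}$ of $J$, and real numbers $(y_i)_{i\in I}$, such that:
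\begin{itemize}
\item[(C1)] Each $\{E_j\mid j\in C_i\}$ is a $3^{-\ell}$-context with at most four elements.
\item[(C2)] $\sum_iy_i=1$, and $\sum_{i:\,j\in C_i}y_i=0$ for every $j\ne j_0$.
\item[(C3)] $|I|,|J|\le3^{o(\ell)}$ as $\ell\to\infty$.
\end{itemize}
\end{proposition}
\noindent
The proof is given in Appendix~\ref{app:contexts}. Condition (C2) is a linear form of the Kochen--Specker contradiction: it shows that no real function on $J$ vanishes at $j_0$ and sums to one on every $C_i$. We write $(E_{ij})_{j\in C_i}$ for the orthogonal projections provided by (C1), and put $\delta:=3^{-\ell}$.

\subsection{A graph and a fitting matrix}\label{sec:graph}

Two copies of this contradiction can be combined to produce a drop in rank. Let $R_0$ consist of two \emph{registers} of $\ell$ qutrits, numbered $1$ and $2$; for $r\in\{1,2\}$ we write $\bar r:=3-r$. A part of our graph will correspond to measuring a context on one register and a single projection on the other.

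The vertices are the tuples $x=(r,i,j,c,\beta)$ with
$$r\in\{1,2\},\quad i\in I,\quad j\in J,\quad c\in C_i,\quad\beta\in\{0,1\},\qquad\beta=0\text{ if }j=j_0 .$$
The part containing $x$ is labelled by $(r,i,j)$. There are $m_0:=2|I||J|$ parts and $h_0\le8m_0$ vertices. Let $P_x$ be the projection on $R_0$ which acts as $E_{ic}$ on register $r$, and on register $\bar r$ acts as $E_j$ if $\beta=1$ and as $1-E_j$ if $\beta=0$. The sum of the $P_x$ over a part is $1$, unless $j=j_0$, in which case it is $1-Q$ on register $\bar r$.

Let $y=(y_i)\in\R^I$, let $\chi_j\in\R^I$ be the indicator vector of $\{i\mid j\in C_i\}$, and let $\mathbf1\in\R^J$ be the all-ones vector. We define vectors in $(\R^I\otimes\R^J)\oplus(\R^I\otimes\R^J)$, using a subscript to indicate the summand:
$$u_x:=(e_i\otimes e_j)_r-(y\otimes e_c)_{\bar r},\qquad\qquad v_x:=(e_i\otimes e_j)_r+\beta y_i\,(\chi_j\otimes\mathbf1)_{\bar r}.$$
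Let $(M_0)_{xx'}:=u_x\cdot v_{x'}$. We define $H_0$ by making distinct vertices $x,x'$ adjacent iff $(M_0)_{xx'}\ne0$ or $(M_0)_{x'x}\ne0$.

\begin{lemma}\label{lem:graph}
The matrix $M_0$ fits $H_0$ and has rank at most $m_0-1$. If $x\sim x'$, then $\|P_xP_{x'}\|\le\delta$.
\end{lemma}
\begin{proof}
The coordinates of $u_x$ sum to $1-\sum_iy_i=0$. So the $u_x$ lie in a hyperplane of an $m_0$-dimensional space, which gives the bound on the rank.

Let $x=(r,i,j,c,\beta)$ and $x'=(r',i',j',c',\beta')$. If $r=r'$, then
$$(M_0)_{xx'}=\delta_{ii'}\delta_{jj'}-\beta'y_{i'}\,(y\cdot\chi_{j'})=\delta_{ii'}\delta_{jj'}.$$
Here the second equality holds because $y\cdot\chi_{j'}=0$ for $j'\ne j_0$, by (C2), while $\beta'=0$ for $j'=j_0$. In particular $M_0$ has unit diagonal, so it fits $H_0$. If this entry is nonzero and $x\ne x'$, then $x$ and $x'$ lie in the same part, and $P_xP_{x'}=0$.

If $r\ne r'$, then
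$$(M_0)_{xx'}=y_{i'}\big(\beta'\chi_{j'}(i)-\delta_{cj'}\big).$$
This can be nonzero in only two cases, and in each we bound the factor of $P_xP_{x'}$ on register $r$.
\begin{itemize}
\item $\beta'=1$, $j'\in C_i$ and $c\ne j'$. Then $\|E_{ic}E_{j'}\|=\|E_{ic}(E_{j'}-E_{ij'})\|\le\delta$.
\item $\beta'=0$ and $c=j'$. Then $\|E_{ic}(1-E_c)\|=\|E_{ic}(E_{ic}-E_c)\|\le\delta$.
\end{itemize}
Since $\|P_xP_{x'}\|=\|P_{x'}P_x\|$, this covers all edges.
\end{proof}

\subsection{Dilating the overlaps}

\begin{proposition}\label{prop:packing}
For every $s\in(0,1]$ and $k\in\mathbb N$ there is a partitioned graph $H$, with $m$ parts say, which has an $s$-summable exact packing and a fitting matrix of rank at most $m/k$.
\end{proposition}
\begin{proof}
Set $n:=\ell m_0$ and $N:=2n\ell$. By (C3), the numbers $m_0,h_0,n,N$ are all at most $3^{o(\ell)}$. We will take $\ell$ large.

\emph{Cancelling the overlaps.} Let $Z$ be the operator on $R_0\otimes\C^{h_0}$ whose $(x,x')$ block is $P_xP_{x'}$ if $x\sim x'$ in $H_0$, and zero otherwise. It is self-adjoint, and $\|Z\|\le h_0\delta$ by Lemma~\ref{lem:graph}. We can therefore define $S_x:R_0\to R_0\otimes\C^{h_0}$ by
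$$S_x\xi:=(h_0\delta-Z)^{1/2}(\xi\otimes e_x).$$
Then $S_x^\dagger S_{x'}=-P_xP_{x'}$ for $x\sim x'$, and $\sum_xS_xS_x^\dagger=h_0\delta-Z\le2h_0\delta$. So the maps $V_x:=P_x\oplus S_x:R_0\to R_0\otimes(\C\oplus\C^{h_0})$ satisfy $V_x^\dagger V_{x'}=0$ for $x\sim x'$. By the Cauchy--Schwarz inequality, $V_xV_x^\dagger\le(1+\delta^{1/2})P_x\oplus(1+\delta^{-1/2})S_xS_x^\dagger$. Hence, for every part $\mu$,
\begin{equation}\label{eq:theta}
\sum_{x\in\mu}V_xV_x^\dagger\le1_{R_0}\otimes\theta,\qquad\theta:=(1+\delta^{1/2})\big(1\oplus2h_0\delta^{1/2}\cdot1_{\C^{h_0}}\big).
\end{equation}

\emph{Taking a power.} Let $R:=R_0^{\otimes n}$, which consists of $2n$ registers and $N$ qutrits. Write $(\C\oplus\C^{h_0})^{\otimes n}=\C\oplus K$, and correspondingly $\theta^{\otimes n}=(1+\delta^{1/2})^n\oplus\omega'$. For a vertex $x=(x_1,\dots,x_n)$ of $H_0^{\boxtimes n}$ we decompose
$$V_{x_1}\otimes\dots\otimes V_{x_n}=P_x\oplus S_x,\qquad P_x=P_{x_1}\otimes\dots\otimes P_{x_n},\quad S_x:R\to R\otimes K .$$
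Adjacent vertices of $H_0^{\boxtimes n}$ are adjacent in some coordinate, so these operators obey (L2). Compressing the $n$-fold tensor product of~\eqref{eq:theta} to $R\otimes K$, we see that they obey (L3) with leak $\omega'$. We have
\begin{equation}\label{eq:leak}
\Tr(\omega')^s=(1+\delta^{1/2})^{sn}\Big(\big(1+h_0(2h_0\delta^{1/2})^s\big)^n-1\Big)\le3^{-s\ell/2+o(\ell)}.
\end{equation}

\emph{Restoring completeness.} Condition (L1) still fails, because the outcome $Q$ was omitted. Given a part $\mu$ of $H_0^{\boxtimes n}$, we call a register \emph{marked} if it is register $\bar r$ of a factor of $\mu$ with label $(r,i,j_0)$. At most $n$ registers are marked. For $x\in\mu$, the projection $P_x$ is the tensor product of $1-Q$ on each marked register with a projection on the unmarked registers, and the latter projections sum to $1$.

For large $\ell$ we can choose distinct strings $g_0,\dots,g_n\in\Z_3^\ell$. Let $U_b$ be the unitary on $R$ which adds $g_b$ to every register in the computational basis. Let $\Pi^\mu_b$ project onto the span of those basis vectors for which $b$ is the least index such that no marked register contains $g_b$. Such an index always exists, so $\sum_b\Pi^\mu_b=1$. For $x\in\mu$ and $0\le b\le n$ we set
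$$P_{(x,b)}:=U_bP_xU_b^\dagger\,\Pi^\mu_b,\qquad\qquad S_{(x,b)}:=(U_b\otimes1)S_xU_b^\dagger\,\Pi^\mu_b .$$
The projection $\Pi^\mu_b$ acts only on the marked registers, where it lies below $\bigotimes(1-\ket{g_b}\!\bra{g_b})$. It therefore commutes with $U_bP_xU_b^\dagger$, the operator $P_{(x,b)}$ is a projection, and $\sum_{x\in\mu}P_{(x,b)}=\Pi^\mu_b$. This gives (L1) for $H_0^{\boxtimes n}\boxtimes\Kb_{n+1}$. For adjacent $x\in\mu$ and $x'\in\mu'$ we have
$$P_{(x,b)}P_{(x',b)}+S_{(x,b)}^\dagger S_{(x',b)}=\Pi^\mu_bU_b\,(P_xP_{x'}+S_x^\dagger S_{x'})\,U_b^\dagger\Pi^{\mu'}_b=0,$$
which is (L2). Since $\Pi^\mu_b\le1$, condition (L3) holds with leak $\omega:=(n+1)\omega'$.

\emph{Conclusion.} By~\eqref{eq:leak}, $(N+1)^s\Tr\omega^s<1$ for large $\ell$. So Proposition~\ref{prop:complete} gives an $s$-summable exact packing of
$$H:=H_0^{\boxtimes n}\boxtimes\Kb_{n+1}\boxtimes\Kb_{36N},$$
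which has $m=m_0^n$ parts. The matrix $M_0^{\otimes n}\otimes1\otimes1$ fits $H$. By Lemma~\ref{lem:graph} its rank is at most
$$36N(n+1)(1-1/m_0)^{n}\,m\le3^{o(\ell)}e^{-\ell}\,m,$$
and this is at most $m/k$ for large $\ell$.
\end{proof}

\section{Separation for classical channels}

Let us recall Haemers' argument. The submatrix of a fitting matrix indexed by an independent set is the identity, so the size of the set is at most the rank. Two things go wrong when we try to apply this to a code~\eqref{eq:code}. Firstly, the spectrum of $\rho$ may be spread over many scales. Secondly, operators belonging to the same message need not be orthogonal. We deal with the first problem by using $s$-summability to select a scale. For the second we use the fact that $H[\Kb_T]$ has many fitting matrices of equal rank, and choose one at random.

\begin{proposition}\label{prop:converse}
Let $H$ have $h$ vertices, let $M$ fit $H$, and put $\gamma:=\|M\|\ge1$. Let $s\in(0,1)$ and $p:=1/(1-s^2)$. Then, for every $T$,
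$$\Theta_s(H[\Kb_T])\ \le\ T\rk M\cdot(h\gamma)^{3s}\,\big(1+h\gamma^{2p}T^{1-p}\big).$$
\end{proposition}
\begin{proof}
Write $G:=H[\Kb_T]$ and $\eta:=h\gamma^{2p}T^{1-p}$. Take an $s$-summable code for $G^{\boxtimes n}$ with $m$ messages, and let $\kappa:=16(h\gamma)^n$. It suffices to show that
\begin{equation}\label{eq:goal}
m\le32\,\kappa^{3s}\,\big((1+\eta)T\rk M\big)^n .
\end{equation}
We may assume that $m\ge T^n$, so that $G^{\boxtimes n}$ has at most $h^nm$ vertices.

\emph{Selecting a scale.} Let $d(\lambda)$ be the number of eigenvalues of $\rho$ which are at least $\lambda$. If $r_1\ge r_2\ge\cdots$ are the eigenvalues, then $jr_j^s\to0$ by $s$-summability, so $\lambda^sd(\lambda)$ attains its maximum over $\lambda>0$. We rescale the code so that this happens at $\lambda=1$. With $d:=d(1)\ge1$, we then have $d(\lambda)\le d\lambda^{-s}$ for all $\lambda>0$.

We spectrally decompose every $\rho^i_x$ into terms $\lambda_a\ket{e_a}\!\bra{e_a}$, with $\lambda_a>0$ and $e_a$ a unit vector. Each index $a$ has a message $i(a)$ and a vertex $x(a)$. By~\eqref{eq:code}:
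\begin{itemize}
\item[(a)] $\sum_{a:\,i(a)=i}\lambda_a\ket{e_a}\!\bra{e_a}=\rho$ for every $i$.
\item[(b)] $\braket{e_a|e_b}=0$ if $i(a)\ne i(b)$ and $x(a)\simeq x(b)$.
\item[(c)] The vectors $e_a$ with a given vertex are orthonormal. Hence $\sum_a\|\Pi e_a\|^2\le h^nm\rk\Pi$ for every projection $\Pi$.
\end{itemize}
Let $A:=\{a\mid\lambda_a\ge1/(2h^n)\}$, which is finite by (a). We claim that
\begin{equation}\label{eq:Alarge}
|A|\ge md/2 .
\end{equation}
Indeed, let $\Pi$ be the spectral projection of $\rho$ for $[1,\infty)$, and let $L$ be $\rho^{-1/2}$ on the range of $\Pi$ and zero on its complement. Then $L\rho L=\Pi$. By (a), we have $\sum_a\lambda_a\|Le_a\|^2=md$, and each term is at most $1$. Since $\|Le_a\|\le\|\Pi e_a\|$, the terms with $a\notin A$ contribute at most $md/2$, by (c). The claim follows.

Let $\Pi_-,\Pi_0,\Pi_+$ be the spectral projections of $\rho$ for the intervals $[0,\kappa^{-1})$, $[\kappa^{-1},\kappa^{1/s})$ and $[\kappa^{1/s},\infty)$. Then $\rk\Pi_0\le d\kappa^s$ and $\rk\Pi_+\le d/\kappa$. For both signs we have
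\begin{equation}\label{eq:tails}
\sum_{a\in A}\|\Pi_\pm e_a\|^2\le\frac{2h^n|A|}{\kappa}=\frac{|A|}{8\gamma^n}.
\end{equation}
For $\Pi_+$ this is by (c) and~\eqref{eq:Alarge}. For $\Pi_-$ it is because $\lambda_a\|\Pi_-e_a\|^2\le\|\Pi_-\rho\Pi_-\|\le\kappa^{-1}$, by (a).

\emph{A rank inequality.} For a function $g:V(H)\to\Z_T$, let $M^g$ be the matrix whose $((x,t),(x',t'))$ entry is $M_{xx'}$ if $t+g(x)=t'+g(x')$, and zero otherwise. It fits $G$, and it is conjugate to $M\otimes1_T$ by a permutation. Given $g_1,\dots,g_n$, the matrix $\widetilde M:=M^{g_1}\otimes\dots\otimes M^{g_n}$ therefore fits $G^{\boxtimes n}$, and has norm $\gamma^n$ and rank $(T\rk M)^n$.

Define $W:\C^A\to\C^{V(G)^n}\otimes\cH$ by $W\ket a:=\ket{x(a)}\otimes e_a$. For $*\in\{-,0,+\}$ let
$$X_*:=W^\dagger(\widetilde M\otimes\Pi_*)W,\qquad\text{so that}\qquad(X_*)_{ab}=\widetilde M_{x(a)x(b)}\bra{e_a}\Pi_*\ket{e_b}.$$
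Then $\rk X_0\le(T\rk M)^nd\kappa^s$. By~\eqref{eq:tails}, $\|X_\pm\|_1\le\gamma^n\|(1\otimes\Pi_\pm)W\|_2^2\le|A|/8$. So $X':=X_-+X_+$ has trace norm at most $|A|/4$.

Let $\mathcal P$ be the pinching which deletes the entries with $i(a)\ne i(b)$; it is a contraction for the trace norm. The matrix $X_0+X'$ has unit diagonal, and by (b) it is fixed by $\mathcal P$. Writing $Y:=\mathcal P(X_0)$, we obtain
$$|\Tr X_0|\ge\tfrac34|A|,\qquad\qquad\|X_0-Y\|_1=\|\mathcal P(X')-X'\|_1\le\tfrac12|A| .$$
If $P$ is the projection onto the range of $X_0$, then $|\Tr X_0|=|\Tr PX_0|\le(\rk X_0)^{1/2}\|Y\|_2+\|X_0-Y\|_1$. It follows that, for every choice of $g_1,\dots,g_n$,
\begin{equation}\label{eq:rankineq}
|A|^2\le16\,(T\rk M)^n\,d\kappa^s\,\|Y\|_2^2 .
\end{equation}

\emph{Averaging.} Now choose $g_1,\dots,g_n$ independently and uniformly. Then
$$\mathbb E\|Y\|_2^2=\sum_{a\in A}\ \sum_{z\in V(G)^n}w_a(z)\,c_a(z),$$
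where $w_a(z):=\mathbb E|\widetilde M_{x(a)z}|^2$, and $c_a(z)$ is the sum of $|\bra{e_a}\Pi_0\ket{e_b}|^2$ over those $b\in A$ with $i(b)=i(a)$ and $x(b)=z$. Every off-diagonal entry of $M^g$ has mean square modulus at most $\gamma^2/T$. By independence,
$$\sum_zw_a(z)^p\le\big(1+hT(\gamma^2/T)^p\big)^n=(1+\eta)^n .$$
By (c) we have $c_a(z)\le1$. By (a) and the definition of $A$,
$$\sum_zc_a(z)^{1/s^2}\le\sum_zc_a(z)\le2h^n\bra{e_a}\Pi_0\rho\Pi_0\ket{e_a}\le2h^n\kappa^{1/s}\le\kappa^{2/s}.$$
H\"older's inequality with the conjugate exponents $p$ and $1/s^2$ now gives $\mathbb E\|Y\|_2^2\le|A|(1+\eta)^n\kappa^{2s}$. Taking the expectation of~\eqref{eq:rankineq}, we find $|A|\le16\,d\kappa^{3s}((1+\eta)T\rk M)^n$. Together with~\eqref{eq:Alarge} this proves~\eqref{eq:goal}.
\end{proof}
\noindent
We can now put the two halves together.

\begin{theorem}\label{thm:main}
For every $s\in(0,1]$ and $k\in\mathbb N$ there are a finite graph $G$ and a number $s'\in(0,s)$ such that $\alpha_s(G)\ge k\,\Theta_{s'}(G)\ge k\,\Theta_0(G)$.
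\end{theorem}
\begin{proof}
By Proposition~\ref{prop:packing} there is a graph $H$ with $m$ parts, an $s$-summable exact packing, and a fitting matrix $M$ with $\rk M\le m/(2k)$. Let $h:=|V(H)|$ and $\gamma:=\|M\|$. Choose $s'\in(0,s)$ such that $(h\gamma)^{3s'}\le\sqrt2$. Since $p:=1/(1-s'^2)>1$, we can then choose $T$ such that $1+h\gamma^{2p}T^{1-p}\le\sqrt2$. For $G:=H[\Kb_T]$ we have
$$\alpha_s(G)\ \ge\ mT\ \ge\ 2kT\rk M\ \ge\ k\,\Theta_{s'}(G)\ \ge\ k\,\Theta_0(G).$$
Here the first inequality is Lemma~\ref{lem:packingtocode}, the third is Proposition~\ref{prop:converse}, and the last holds because operators of finite rank are $s'$-summable.
\end{proof}

\begin{remark}
The graphs in Theorem~\ref{thm:main} are very large, and so is the factor $T$. The theorem makes the difference $\log\Theta_1(G)-\log\Theta_0(G)$ arbitrarily large, but it does not do the same for the ratio of these two capacities. We do not know whether the stronger separation of Theorem~\ref{thm:quantum}, with $\Theta_0$ bounded and $\Theta_1$ unbounded, can occur for classical channels.
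\end{remark}

\appendix
\section{Appendix}\label{app:contexts}

Here we prove Proposition~\ref{prop:contexts}. Given an f.d.\ Hilbert space, we work in the real vector space with one basis element $[P]$ for each projection $P$, and one further basis element $\star$. The \emph{relator} of a $\delta$-context $C$ is the vector $\sum_{P\in C}[P]-\star$. Throughout, $0<\delta\le1/3$.

\subsection{Lines in three dimensions}

We identify a line in $\R^3$ with the corresponding rank-one projection on $\C^3$, and write $[v]$ for the symbol of the line through a nonzero vector $v$. The norm distance between two such projections is at most the angle between the lines. A \emph{$\delta$-triple} is a $\delta$-context consisting of three lines.

If $p,q$ are lines at angle at most $\delta$, then $[p]-[q]$ is a difference of two relators of $\delta$-triples: complete $p$ to an orthogonal triple, and then replace $p$ by $q$. Joining two arbitrary lines by a path, we can thus express their difference using $O(1/\delta)$ relators. We need to do much better than this, and the key is the following fact about second differences.

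\begin{lemma}\label{lem:second}
There is a constant $c\ge1$ with the following property. For orthonormal $v,a\in\R^3$ and $0\le t\le1$, the vector
$$\Delta(v,a):=[v+ta]+[v-ta]-2[v]$$
is a linear combination of at most $c$ relators of orthogonal triples and at most $c$ differences $[p]-[q]$ of lines at angle at most $ct^2$.
\end{lemma}
\begin{proof}
We write $\equiv$ for equality up to a linear combination of $O(1)$ relators of orthogonal triples and $O(1)$ differences of lines at angle $O(t^2)$, with absolute implied constants. For a unit vector $u$ and $w\perp u$ let $D(u,w):=[u+w]-[u]$.

Let $(v,a,b)$ be any orthonormal basis and let $|\alpha|,|\beta|\le t$. Define an antisymmetric matrix $X$ by $Xv=\alpha a+\beta b$, $Xa=-\alpha v$ and $Xb=-\beta v$. The image of the basis under $e^X$ is orthonormal, and is within $O(t^2)$ of its image under $1+X$. Comparing the relators of the two orthonormal bases, we get
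$$D(v,\alpha a+\beta b)+D(a,-\alpha v)+D(b,-\beta v)\equiv0 .$$
Setting $\beta=0$ or $\alpha=0$, and substituting the results back, we obtain
\begin{equation}\label{eq:additive}
D(v,\alpha a)\equiv-D(a,-\alpha v),\qquad\qquad D(v,\alpha a+\beta b)\equiv D(v,\alpha a)+D(v,\beta b).
\end{equation}
Now $\Delta(v,a)=D(v,ta)+D(v,-ta)$, so the first identity gives $\Delta(v,a)\equiv-\Delta(a,v)$.

Let $w:=t(a+b)/2$ and $w':=t(a-b)/2$. These vectors are orthogonal, with $ta=w+w'$ and $tb=w-w'$. We apply the second identity of~\eqref{eq:additive} to the basis $(v,(a+b)/\sqrt2,(a-b)/\sqrt2)$, and find
$$\Delta(v,a)\equiv D(v,w)+D(v,w')+D(v,-w)+D(v,-w')\equiv\Delta(v,b).$$
Both rules hold for every orthonormal basis. Using them alternately,
$$\Delta(v,a)\equiv\Delta(v,b)\equiv-\Delta(b,v)\equiv-\Delta(b,a)\equiv\Delta(a,b)\equiv\Delta(a,v)\equiv-\Delta(v,a).$$
Hence $\Delta(v,a)\equiv0$.
\end{proof}

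\begin{lemma}\label{lem:lines}
For every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that, for all $\delta$ and all lines $p,q$, the vector $[p]-[q]$ is a linear combination of at most $c_\varepsilon\delta^{-\varepsilon}$ relators of $\delta$-triples.
\end{lemma}
\begin{proof}
Fix $\delta$. Let $n(\theta)$ be the least number of relators which suffices for every pair of lines at angle at most $\theta$. This function is nondecreasing and subadditive, and $n(\delta)\le2$.

Two lines at angle $\phi\le\min(\theta,\pi/2)$ are spanned by $v\pm ta$, with $v,a$ orthonormal and $t=\tan(\phi/2)\le\min(\theta,1)$. We have
$$[v+ta]-[v-ta]=2\big([v+ta]-[v]\big)-\Delta(v,a).$$
The coefficient $2$ does not affect the number of relators used. So, by Lemma~\ref{lem:second}, the function $n':=n+1$ satisfies
$$n'(\theta)\le n'(\theta/2)+c\,n'(c\theta^2).$$
Choose $\lambda\in(0,1/2]$ with $2^{-\varepsilon}+c\lambda^\varepsilon\le1$, and let $\theta_0:=\lambda/c$. We claim that
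$$n'(\theta)\le3\,\big(\theta/(\lambda\delta)\big)^\varepsilon\qquad\text{for }\lambda\delta\le\theta\le\theta_0 .$$
We use induction on the least $j\ge0$ with $\theta\le2^j\delta$. For $j=0$ the claim follows from $n'(\delta)\le3$. For $j>0$ we have $c\theta^2\le\lambda\theta$, so $n'(\theta)\le n'(\theta/2)+c\,n'(\lambda\theta)$. The inductive hypothesis applies to both terms, and the claim follows from the choice of $\lambda$.

Finally, $n(\pi/2)\le\lceil\pi/(2\theta_0)\rceil\,n(\theta_0)$. If $\delta\le\theta_0$ we bound $n(\theta_0)$ using the claim, and otherwise $n(\theta_0)\le2$. As $\lambda$ and $\theta_0$ depend only on $\varepsilon$, the lemma is proved.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contexts}}

Let $\delta=3^{-\ell}$, and let $p_0,p_1,p_2$ be the coordinate lines. We have
$$3[p_0]-\star=\big([p_0]+[p_1]+[p_2]-\star\big)+\big([p_0]-[p_1]\big)+\big([p_0]-[p_2]\big).$$
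Since Lemma~\ref{lem:lines} holds for every $\varepsilon>0$, this is a linear combination of $3^{o(\ell)}$ relators of $\delta$-triples.

We now move to $(\C^3)^{\otimes\ell}$. For $0\le a\le\ell$ let $Q_a:=p_0^{\otimes a}\otimes1$, so that $Q_0=1$ and $Q_\ell=Q$. For $a<\ell$ and a line $p$ let $\iota_a(p):=p_0^{\otimes a}\otimes p\otimes1$. If $C$ is a $\delta$-triple, then $\iota_a(C)\cup\{1-Q_a\}$ is a $\delta$-context with four elements. Its relator is the image of the relator of $C$ under the linear map
$$[p]\mapsto[\iota_a(p)],\qquad\qquad\star\mapsto\star-[1-Q_a].$$
This map sends $3[p_0]-\star$ to $3[Q_{a+1}]+[1-Q_a]-\star$. Subtracting the relator of $\{Q_a,1-Q_a\}$, we see that $3[Q_{a+1}]-[Q_a]$ is a linear combination of $3^{o(\ell)}$ relators, uniformly in $a$. We multiply by $3^a$, sum over $0\le a<\ell$, and add the relator of $\{1\}$. The result is an identity
$$3^\ell[Q]-\star=\sum_{i\in I}y_i\Big(\sum_{j\in C_i}[E_j]-\star\Big),$$
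where $|I|\le3^{o(\ell)}$, the $(E_j)_{j\in J}$ are the distinct projections occurring on the right, and each $C_i$ indexes a $\delta$-context with at most four elements. In particular $Q$ occurs, and $|J|\le4|I|$. This gives (C1) and (C3). Comparing the coefficients of $\star$, and of $[E_j]$ for $E_j\ne Q$, gives (C2). \qed

\end{document}
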